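\documentclass[a4paper,11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,enumerate,xspace,hyperref}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\conf}{\operatorname{conf}}
\newcommand{\VC}{\textsc{Vertex Cover}\xspace}
\newcommand{\IS}{\textsc{Independent Set}\xspace}
\newcommand{\fvsVC}{\textsc{fvs-Vertex Cover}\xspace}
\newcommand{\fvsIS}{\textsc{fvs-Independent Set}\xspace}
\newcommand{\yes}{\textsc{yes}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{reductionrule}{Reduction Rule}
\newtheorem{definition}{Definition}
\newtheorem*{hypothesis}{Hypothesis H}
\theoremstyle{remark}
\newtheorem{observation}{Observation}

\title{Vertex Cover Parameterized by Feedback Vertex Set:\\
Matching Upper and Lower Bounds on the Kernel Size}
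\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jansen and Bodlaender proved that an instance of \VC with a feedback vertex set of size~$\ell$ can be reduced in polynomial time to $\Oh(\ell^3)$ vertices and $\Oh(\ell^4\log\ell)$ bits. They asked whether a quadratic, or even a linear, number of vertices is possible. We give a deterministic kernel with at most $2\ell^2+\ell$ vertices and at most $4\ell^2$ edges that does not increase the parameter. It can be encoded in $\Oh(\ell^2\log\ell)$ bits. We then prove that this size is optimal up to a \emph{constant} factor: there is no kernel with $o(\ell^2\log\ell)$ bits, unless coNP has nondeterministic circuits of size $2^{\Oh(n^\varepsilon)}$ for every $\varepsilon>0$. Under the same assumption there is no kernel with a linear number of vertices. Finally, if the parameter and the number of edges may grow, then the number of vertices can be lowered to $\Oh(\ell^{5/3+\varepsilon})$.
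\end{abstract}

\section{Introduction}

In the \VC problem we are given a graph $G$ and an integer $k$, and must decide whether at most $k$ vertices suffice to meet all edges of $G$. It is the standard example in the theory of polynomial-time preprocessing. A \emph{kernel} for a parameterized problem is a polynomial-time algorithm that replaces an instance by an equivalent one whose size is bounded in terms of the parameter alone. For the parameter $k$, the theorem of Nemhauser and Trotter gives a kernel with $2k$ vertices~\cite{NT,CKJ}.

Jansen and Bodlaender~\cite{JB} showed that a polynomial kernel also exists for a smaller parameter: the size $\ell$ of a feedback vertex set, that is, of a vertex set whose removal leaves a forest. Their kernel has at most $56\ell^3+28\ell^2+2\ell$ vertices and $\Oh(\ell^4)$ edges, and its parameter is at most $2\ell$. On the other side, the work of Dell and van Melkebeek~\cite{DvM} excludes kernels with $\Oh(\ell^{2-\varepsilon})$ bits unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$. Jansen and Bodlaender pointed out this gap and asked whether the number of vertices can be made quadratic or linear. To our knowledge neither bound has been improved since.

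\textbf{Our Results.} We determine the optimal bit size of a kernel for the following problem, up to a constant factor.
\begin{quote}
\fvsVC\\
\textbf{Instance:} A graph $G$, a set $X\subseteq V(G)$ for which $G-X$ is a forest, and an integer $k$.\\
\textbf{Parameter:} $\ell:=|X|$.\\
\textbf{Question:} Can the edges of $G$ be covered by at most $k$ vertices?
\end{quote}
The problem \fvsIS has the same instances and asks for an independent set of size at least $k$. Replacing $k$ by $|V(G)|-k$ translates between the two.

\emph{Upper bounds.} We give a kernel with at most $\min(2k,\,2\ell^2+\ell)$ vertices, at most $4\ell^2$ edges, and parameter at most $\ell$ (Corollary~\ref{cor:upper}). It uses two classical reduction rules and one new rule. The new rule computes a matching to find an edge whose deletion does not change the optimum, and it brings the degree of every vertex of $X$ down to $2\ell$. A second kernel, which gives up the bounds on the parameter and on the edges, has only $\Oh(\ell^{5/3+\varepsilon})$ vertices (Theorem~\ref{thm:few}). Both kernels are deterministic.

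\emph{Lower bounds.} By~\cite{DvM}, the exponent in our bound of $\Oh(\ell^2\log\ell)$ bits is optimal unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$. This does not exclude a linear number of vertices, since a graph on $\Oh(\ell)$ vertices can carry $\Theta(\ell^2)$ bits. To exclude it we show that the logarithm is needed as well. We use the following assumption.

\begin{hypothesis}
There are a language in coNP and an $\varepsilon>0$ such that the language has no nondeterministic circuits of size $2^{\Oh(n^\varepsilon)}$, where $n$ is the input length.
\end{hypothesis}

This is a quantitative strengthening of $\mathrm{NP}\not\subseteq\mathrm{coNP/poly}$. Any positive $\varepsilon$ will do, so no lower bound of the form $2^{\Omega(n)}$ is assumed. Under Hypothesis~H we prove that \fvsVC has no kernel with $o(\ell^2\log\ell)$ bits, none with $o(\ell^2)$ edges, and none with $o(\ell\sqrt{\log\ell})$ vertices (Corollary~\ref{cor:lower}). The proof builds an OR-composition that wastes only a constant factor, and alternates it with the supposed kernel for logarithmically many rounds.

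\textbf{Related Work.} Research following~\cite{JB} has mostly sought polynomial kernels for further parameters. Examples are the deletion distance to pseudoforests~\cite{FS}, to quasi-forests~\cite{HK}, and to graphs of bounded bridge-depth~\cite{BJS}. Kratsch and Wahlstr\"om~\cite{KW} gave a randomized polynomial kernel for \VC above the LP bound, and their cut-covering theorem was recently derandomized by Koana and Kumabe~\cite{KK}. Antipov and Kratsch~\cite{AK} gave a boundaried kernel for the feedback vertex set parameter. Closest to our upper bound is a theorem of Hols, Kratsch and Pieterse~\cite{HKP}. It reduces the number of \emph{components} of $G-X$ to $\Oh(\ell^2)$, but does not bound their sizes or the number of edges.

Our new rule can be seen as an algorithmic counterpart of the degree bounds for $\alpha$-critical graphs due to Hajnal~\cite{Hajnal} and to Sur\'anyi and Lov\'asz; see~\cite[Chapter~12]{LP}. Graphs of Ruzsa--Szemer\'edi type were introduced into compositions in~\cite{DvM}. We need them to have constant density, and use the construction of Alon, Moitra and Sudakov~\cite{AMS}. Alternating a kernel with a reduction appears, in a different setting, in the work of Chen, Flum and M\"uller~\cite{CFM}. The last step of our lower bound is the counting argument of Fortnow and Santhanam~\cite{FoSa}.

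\textbf{Organization.} Section~\ref{sec:prelim} fixes notation. The quadratic kernel is in Section~\ref{sec:upper} and the matching lower bound is in Section~\ref{sec:lower}. Section~\ref{sec:few} gives the kernel with fewer vertices.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, logarithms have base two, and $[n]=\{1,\dots,n\}$. We write $N(v)$ for the set of neighbors of $v$, and $N(S)$ for the set of vertices outside $S$ that have a neighbor in $S$. The size of a maximum independent set (MIS) is $\alpha(G)$. For an independent set $R$, an \emph{$R$-matching} is a matching of $|R|$ edges, each with one endpoint in $R$.

\begin{observation}\label{obs:hall}
If $J$ is a MIS and $I$ is an independent set disjoint from $J$, then there is an $I$-matching whose other endpoints all lie in $J$.
\end{observation}

Indeed, otherwise Hall's theorem gives $I'\subseteq I$ with $|N(I')\cap J|<|I'|$, and then $(J\setminus N(I'))\cup I'$ is a larger independent set.

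\begin{proposition}[Nemhauser and Trotter~\cite{NT}]\label{prop:nt}
Given a graph $G$, one can compute in polynomial time an induced subgraph $G_0$ and an integer $c$ such that $\alpha(G)=\alpha(G_0)+c$, and every independent set $I$ of $G_0$ has at least $|I|$ neighbors in $G_0$.
\end{proposition}

Here $G_0$ is induced by the vertices of value $1/2$ in a half-integral optimum of the vertex cover LP. If some $I$ had fewer neighbors, giving $I$ the value $0$ and its neighbors the value $1$ would improve that optimum.

We also use the textbook reduction from satisfiability. For a 3-CNF formula $\Phi$, the graph $G_\Phi$ has two adjacent \emph{literal vertices} for each variable. For each clause it has a clique with one vertex per literal of the clause, and that vertex is joined to the literal vertex of the opposite literal. Let $\kappa(\Phi)$ be the number of variables plus the number of clauses.

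\begin{observation}\label{obs:formula}
We have $\alpha(G_\Phi)\le\kappa(\Phi)$. The sets of literal vertices used by independent sets of size $\kappa(\Phi)$ are exactly the sets of true literals of satisfying assignments of $\Phi$.
\end{observation}

\section{Quadratic Kernel for FVS-Vertex Cover}\label{sec:upper}

We work with an instance $(G,X,k)$ of \fvsIS and return to vertex covers at the end. Throughout, $F:=G-X$.

\subsection{Reduction rules}

Each rule is applied only when the earlier ones are not applicable. The first two are classical.

\begin{reductionrule}\label{rule:nt}
Compute $G_0$ and $c$ as in Proposition~\ref{prop:nt}. If $G_0\ne G$, replace the instance by $(G_0,\,X\cap V(G_0),\,k-c)$.
\end{reductionrule}

\begin{reductionrule}\label{rule:fold}
Let $v\in V(F)$ have degree at most two in $G$. If $N(v)$ is a clique, possibly empty, delete $v$ and $N(v)$. Otherwise contract $v$ and its two neighbors into one vertex, which belongs to $X$ if and only if one of the two neighbors did. In both cases decrease $k$ by one.
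\end{reductionrule}

In the first case of Rule~\ref{rule:fold} some MIS contains $v$. The second case is the folding rule~\cite[Lemma~2.3]{CKJ}, which lowers $\alpha(G)$ by exactly one. Both rules change $F$ only by deleting vertices or contracting edges. So $X$ remains a feedback vertex set, and it does not grow.

For the third rule, compute a partition of $V(F)$ into two independent sets, its \emph{color classes}. When Rule~\ref{rule:nt} does not apply, Hall's theorem gives an $R$-matching in $G$ for each color class $R$. Such a matching may use vertices of $X$.

\begin{reductionrule}\label{rule:edge}
Let $x\in X$ and let $R$ be a color class of $F$. Compute an $R$-matching $\mu$ in $G$ that covers as few vertices of $N(x)\setminus R$ as possible. If $\mu$ covers a vertex $a\in N(x)\setminus R$, delete the edge $xa$.
\end{reductionrule}

\begin{lemma}\label{lem:edge}
Rule~\ref{rule:edge} does not change $\alpha(G)$.
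\end{lemma}

\begin{proof}
Suppose that $G-xa$ has an independent set $J$ with $|J|>\alpha(G)$. Then $x,a\in J$, the only edge of $G$ inside $J$ is $xa$, and $J\setminus\{a\}$ is a MIS of $G$. By Observation~\ref{obs:hall} there is an $(R\setminus J)$-matching $\nu$ whose other endpoints lie in $J\setminus\{a\}$. Write $\mu(v)$ and $\nu(v)$ for the partners of a vertex $v$ in the two matchings.

We follow an alternating path from $a_0:=a$, keeping $a_i\in J\setminus R$. If $\mu$ does not cover $a_i$, we stop. Otherwise let $r_{i+1}:=\mu(a_i)\in R$. The edge $a_ir_{i+1}$ is not $xa$, because neither $x$ nor $a$ is in $R$. Hence $r_{i+1}\notin J$, and we can put $a_{i+1}:=\nu(r_{i+1})$. This vertex lies in $J\setminus\{a\}$, and it is not in $R$ since $R$ is independent.

The step from $a_i$ to $a_{i+1}$ is injective and never produces $a_0$. So the $a_i$ are distinct, and the path stops at a vertex $a_p$ not covered by $\mu$. We have $p\ge1$ because $\mu$ covers $a$. For $i\in[p]$, replace the edge $r_ia_{i-1}$ of $\mu$ by $r_ia_i$. The result is an $R$-matching that covers the same vertices as $\mu$, except that it covers $a_p$ instead of $a$. Both $x$ and $a_p$ lie in the independent set $J\setminus\{a\}$, so $a_p\notin N(x)$. The new matching therefore covers fewer vertices of $N(x)\setminus R$, contrary to the choice of $\mu$.
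\end{proof}

\subsection{Structure of reduced instances}

An instance is \emph{reduced} if none of the three rules changes it.

\begin{lemma}\label{lem:degree}
In a reduced instance, every $x\in X$ has degree at most $2|X|$.
\end{lemma}

\begin{proof}
Let $L$ and $R$ be the color classes and let $n:=|V(G)|=|X|+|L|+|R|$. The $R$-matching computed for $x$ leaves exactly $n-2|R|$ vertices uncovered. As Rule~\ref{rule:edge} deletes nothing, these include all of $N(x)\setminus R$. The same holds for $L$. Since $L$ and $R$ are disjoint,
\[
|N(x)|\le |N(x)\setminus R|+|N(x)\setminus L|\le(n-2|R|)+(n-2|L|)=2|X|.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:size}
A reduced instance has at most $2|X|^2+|X|$ vertices and at most $4|X|^2$ edges.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:degree}, at most $2|X|^2$ edges have an endpoint in $X$. By Rule~\ref{rule:fold}, each vertex of $F$ has degree at least three in $G$. Summing these degrees gives
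\[
3|V(F)|\le 2|E(F)|+2|X|^2 .
\]
Since $F$ is a forest, it follows that $|E(F)|\le|V(F)|\le2|X|^2$.
\end{proof}

\subsection{The kernelization algorithm}

\begin{theorem}\label{thm:upper}
An instance $(G,X,k)$ of \fvsIS with $|X|=\ell$ can be transformed in deterministic polynomial time into an equivalent reduced instance $(G',X',k')$ with
\[
|X'|\le\ell,\qquad |V(G')|\le2\ell^2+\ell,\qquad |E(G')|\le4\ell^2 .
\]
\end{theorem}

\begin{proof}
Apply the rules until the instance is reduced. Each application lowers $|V(G)|+|E(G)|$ and does not raise $|X|$. To test Rule~\ref{rule:edge} we solve $2|X|$ minimum-cost matching problems in bipartite graphs with sides $R$ and $V(G)\setminus R$, where an edge costs one if it ends in $N(x)\setminus R$ and zero otherwise. So the time is polynomial. The bounds are those of Lemma~\ref{lem:size}.
\end{proof}

\begin{corollary}\label{cor:upper}
There is a deterministic polynomial-time algorithm that either solves an instance of \fvsVC, or returns an equivalent one with parameter at most $\ell$, at most $\min(2k,\,2\ell^2+\ell)$ vertices, and at most $4\ell^2$ edges. The output can be encoded in $\Oh(\ell^2\log\ell)$ bits.
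\end{corollary}

\begin{proof}
Translate to \fvsIS, apply Theorem~\ref{thm:upper}, and translate back to get $(G',X',k')$. Each rule removes at least as many vertices as it subtracts from the independent set target, so $k'\le k$. By Rule~\ref{rule:nt} we have $\alpha(G')\le|V(G')|/2$. Hence we may reject if $|V(G')|>2k'$, and we may accept if $k'\ge|V(G')|$. Otherwise we output the instance, with $G'$ given as a list of edges.
\end{proof}

\section{No Smaller Kernel for FVS-Vertex Cover}\label{sec:lower}

We first show that an instance with parameter $\ell$ can express the OR of arbitrary NP instances of total length $\Omega(\ell^2\log\ell)$. The inputs are cut into words of $\Theta(\log\ell)$ bits, which are stored in tables. To read all words of one input at the same time without interference, we place the tables on the edges of the following graph. A matching is \emph{induced} if its vertices span no other edges. The lemma is a bipartite version of~\cite[Section~2.2]{AMS}, and we include the proof to have the exact parameters.

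\begin{lemma}[Alon, Moitra and Sudakov]\label{lem:rs}
For every power of two $m\ge2$, one can construct in time $m^{\Oh(1)}$ a bipartite graph $H$ with $N\le m^{17}$ vertices on each side and at least $N^2/2$ edges, together with a partition of $E(H)$ into induced matchings of size $m$.
\end{lemma}

\begin{proof}
Let $m=2^r$. Construct a binary linear code of length $5r$ and dimension $r$ by choosing each basis vector at Hamming distance more than $r$ from the span of the previous ones. This is possible because $2^{r-1}\sum_{i\le r}\binom{5r}{i}\le2^{r-1}(5e)^r<2^{5r}$. Every nonzero codeword has weight more than $r$.

Both sides of $H$ are copies of $[10]^{5r}$, so $N=10^{5r}\le m^{17}$. Join $p$ to $q$ if they agree in at most $r$ coordinates. A random pair agrees in $r/2$ coordinates on average, so by Markov's inequality at least half of the pairs are edges.

A codeword acts on a pair $(p,q)$ by exchanging $p_i$ and $q_i$ for all $i$ in its support. This is a group action, and it maps edges to edges. Let $(p',q')$ be the image of an edge $(p,q)$ under a nonzero codeword. Then $p$ agrees with $q'$, and $p'$ with $q$, on the whole support. So $(p,q')$ and $(p',q)$ are not edges, which also shows $p\ne p'$ and $q\ne q'$. Thus the orbits of edges are induced matchings of size $m$.
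\end{proof}

\begin{lemma}\label{lem:compose}
For every $\Lang\in\mathrm{NP}$ there is a constant $c$ with the following property. For all large $s$ one can compute an integer $t=t(s)$ with $s\le t\le s^c$, and transform any $t$ binary strings of length $s$ into an instance $(G,X,k)$ of \fvsIS, both in time $s^{\Oh(1)}$, such that:
\begin{enumerate}[(i)]
\item it is a \yes-instance if and only if one of the strings is in $\Lang$;
\item $G-X$ is a disjoint union of edges;
\item $|X|\ge s$ and $|X|^2\log|X|\le200\,ts$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $c_0\ge17$ be an integer that depends only on $\Lang$ and is fixed below. Put $h:=(c_0+1)\lceil\log s\rceil$ and $w:=2^h$. A \emph{word} is an element of $\{0,1\}^h$. For large $s$ we have $h<s$ and $w\ge5s^{c_0}$. Let $m$ be the least power of two with $mh\ge s$. Then $2\le m\le s$ and $mh<2s$.

Take the graph $H$ of Lemma~\ref{lem:rs}, with sides $P$ and $Q$ of size $N\le s^{17}$ and induced matchings $M_1,\dots,M_\rho$. We have $\rho\ge N^2/(2m)$. Fix an order on the edges of each $M_i$. Put $t:=\rho w^2$, which is at least $s$ and polynomial in $s$.

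Index the input strings as $z_{i,a,b}$, where $i\in[\rho]$ and $a,b$ are words. Pad each string with zeros to length $mh$ and cut it into $m$ words. If $e$ is the $j$-th edge of $M_i$, let $\omega_e(a,b)$ be the $j$-th word of $z_{i,a,b}$. The graph $G$ has three parts.

\textbf{The control part.} Take a Boolean variable $\sigma_v$ for each $v\in P\cup Q$, and blocks $\mathbf a$, $\mathbf b$ and $\mathbf d_p$ $(p\in P)$ of $h$ variables each. Consider this condition on their values:
\begin{quote}
For some $i$ we have $\{v:\sigma_v=1\}=V(M_i)$, and, writing $p_1q_1,\dots,p_mq_m$ for the edges of $M_i$ in order, the first $s$ bits of $\mathbf d_{p_1}\cdots\mathbf d_{p_m}$ form a string in $\Lang$.
\end{quote}
By the Cook--Levin theorem we can construct a 3-CNF formula $\Phi$, on these and some auxiliary variables, such that an assignment extends to a satisfying one exactly when the condition holds. The blocks $\mathbf a$ and $\mathbf b$ are unconstrained. Since $h<s$ and $N\le s^{17}$, the size of $\Phi$ is bounded by a polynomial in $s$ that depends only on $\Lang$. We choose $c_0$ so that $|V(G_\Phi)|\le s^{c_0}$. The control part is $G_\Phi$ with each vertex replaced by $5N$ pairwise nonadjacent twins. Let $\kappa:=\kappa(\Phi)$.

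\textbf{The registers.} A \emph{register} is a clique on $w$ vertices, indexed by the words. It has an owner $v\in P\cup Q$ and displays one block of variables. Its vertex with index $u$ is adjacent to all twins of the literal $\neg\sigma_v$. For each $j\in[h]$, it is also adjacent to all twins of the literal saying that bit $j$ of the displayed block differs from $u_j$. Each $p\in P$ owns a register $A_p$ displaying $\mathbf a$ and a register $D_p$ displaying $\mathbf d_p$. Each $q\in Q$ owns two registers $B_q$ and $B'_q$, both displaying $\mathbf b$. We write $A_p[u]$ for the vertex of $A_p$ with index $u$, and similarly for the others.

\textbf{The forest.} For each edge $e=pq$ of $H$ and all words $b,d$, add an edge $f_{e,b,d}$ on two new vertices. Its \emph{left} end is adjacent to $D_p[d]$ and to every $A_p[a]$ with $\omega_e(a,b)=d$. Its \emph{right} end is adjacent to $B_q[b]$ and $B'_q[b]$. Let $\varphi$ be the number of these edges.

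Let $X$ consist of the control part and the registers, and put
\[
k:=5N\kappa+\varphi+3m .
\]
Property (ii) is clear. For (iii), note that $s\le4Nw\le|X|\le4Nw+5Ns^{c_0}\le5Nw\le w^2$. Hence $|X|^2\log|X|\le50N^2w^2h$, while $ts\ge\frac{N^2}{2m}\cdot w^2\cdot\frac{mh}2=N^2w^2h/4$. It remains to prove (i).

$(\Leftarrow)$ Suppose that $z_{i,a,b}\in\Lang$. Then $\Phi$ has a satisfying assignment that selects $V(M_i)$ and has $\mathbf a=a$, $\mathbf b=b$, and $\mathbf d_p=d_p:=\omega_e(a,b)$ for each $e=pq\in M_i$. Take a corresponding independent set of $5N\kappa$ control vertices, and add the $4m$ vertices
\begin{equation}\label{eq:four}
A_p[a],\quad D_p[d_p],\quad B_q[b],\quad B'_q[b]\qquad(pq\in M_i).
\end{equation}
The set is still independent. Suppose that both ends of $f_{e,b',d}$ have a neighbor in it. Then both ends of $e$ lie in $V(M_i)$, so $e\in M_i$ because $M_i$ is induced. The right end forces $b'=b$, and then the left end forces $d=\omega_e(a,b)$. So there are only $m$ such forest edges. Adding one end of every other forest edge gives an independent set of size $5N\kappa+4m+\varphi-m=k$.

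$(\Rightarrow)$ Let $J$ be a MIS with $|J|\ge k$. It contains all or none of the twins of each vertex of $G_\Phi$. It has at most $4N$ register vertices and at most $\varphi$ forest vertices. So it must contain $\kappa$ classes of twins, and by Observation~\ref{obs:formula} these describe a satisfying assignment. Let $M_i$ be the selected matching and let $a,b,d_p$ be the values of the blocks. The only register vertices that $J$ can contain are those in~\eqref{eq:four}.

Define the \emph{score} of $e=pq\in M_i$ as the number of its four vertices in~\eqref{eq:four} that belong to $J$, minus the number of words $d$ for which $J$ misses both ends of $f_{e,b,d}$. Then $|J|$ is at most $5N\kappa+\varphi$ plus the sum of the scores, so the $m$ scores sum to at least $3m$.

If $J$ contains neither $B_q[b]$ nor $B'_q[b]$, the score of $e$ is at most two. Otherwise $J$ avoids the right end of every $f_{e,b,d}$. In that case $A_p[a]\in J$ makes $J$ miss $f_{e,b,\omega_e(a,b)}$, and $D_p[d_p]\in J$ makes it miss $f_{e,b,d_p}$. So the score is at most three, and it equals three only if these two edges coincide. It follows that $d_p=\omega_e(a,b)$ for all $e=pq\in M_i$. Since $\Phi$ is satisfied, $z_{i,a,b}\in\Lang$.
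\end{proof}

Lemma~\ref{lem:compose} followed by a kernel with $o(\ell^2\log\ell)$ bits shortens a list of instances by an arbitrarily large constant factor. One such saving has no known consequences. But the result is again an instance of an NP language, so the step can be repeated.

\begin{theorem}\label{thm:lower}
Assume Hypothesis~H. Then no polynomial-time many-one reduction from \fvsIS to a language in NP has output length $o(\ell^2\log\ell)$. This holds even if $G-X$ is required to be a disjoint union of edges.
\end{theorem}

\begin{proof}
Suppose there is such a reduction, to a binary language $\Lang_0\in\mathrm{NP}$. Let $\Lang:=\{y10^j: y\in\Lang_0,\ j\ge0\}$, so that an output can be padded to an instance of $\Lang$ of any greater length. The language $\Lang$ is in NP. It is NP-hard, since any instance of \IS can be reduced to it by taking $X=V(G)$. Let $c$ and $t(\cdot)$ be given by Lemma~\ref{lem:compose} for $\Lang$. Fix $\varepsilon>0$ and an integer $r\ge\log(c+1)/\varepsilon$.

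\textbf{One round.} Given $t=t(s)$ strings of length $s$, compose them and apply the reduction. By Lemma~\ref{lem:compose}(iii) the output has length $o(ts)$. For all large $s$ we can therefore pad it to length exactly
\[
s':=\lfloor2^{-r}\,t(s)\,s\rfloor ,\qquad\text{where } s\le s'\le s^{c+1}.
\]
The padded string is in $\Lang$ if and only if one of the $t$ inputs is.

\textbf{Many rounds.} Let $s$ be large, and put $s_0:=s$, $s_{i+1}:=s_i'$, $d:=\lceil(\log s)/r\rceil$ and $T:=\prod_{i<d}t(s_i)$. Start with $T$ strings of length $s$. In round $i=0,\dots,d-1$, divide the current strings into groups of $t(s_i)$ and replace each group by one string of length $s_{i+1}$. One string remains, and its length is
\[
s_d\le2^{-rd}\,Ts\le T .
\]
This defines a map $f\colon(\{0,1\}^s)^T\to\{0,1\}^{s_d}$ whose value is in $\Lang$ if and only if one of its arguments is. All intermediate strings have length at most $s_d$, so $f$ is computable in time $T^{\Oh(1)}$. Since $\log s_i\le(c+1)^i\log s$,
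\[
\log T\le\sum_{i<d}c\,(c+1)^i\log s\le(c+1)^d\log s\le(c+1)\,s^\varepsilon\log s .
\]

\textbf{A circuit for the complement.} We now argue as in~\cite{FoSa}. Let $U$ be a nonempty subset of $\{0,1\}^s\setminus\Lang$. The map $f$ takes at most $2^T$ values, so some $y\notin\Lang$ is the image of at least $(|U|/2)^T$ tuples in $U^T$. At least $|U|/2$ different strings occur in these tuples. Start with $U=\{0,1\}^s\setminus\Lang$, record $y$, remove those strings from $U$, and repeat. After at most $s+1$ steps $U$ is empty.

Thus a string of length $s$ is outside $\Lang$ if and only if it occurs in a tuple that $f$ maps to a recorded value. A nondeterministic circuit of size $T^{\Oh(1)}=2^{\Oh(s^\varepsilon\log s)}$ can guess the tuple and check this. The complement of $\Lang$ is coNP-hard and $\varepsilon$ was arbitrary, so Hypothesis~H fails.
\end{proof}

\begin{corollary}\label{cor:lower}
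Assume Hypothesis~H. Then \fvsVC has no kernel with any of the following guarantees:
\begin{enumerate}[(i)]
\item $o(\ell^2\log\ell)$ bits;
\item $o(\ell^2)$ edges;
\item $o(\ell\sqrt{\log\ell})$ vertices;
\item $\ell^{1+o(1)}$ vertices and parameter $\Oh(\ell)$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:lower}, it suffices to encode the output as an instance of an NP language in $o(\ell^2\log\ell)$ bits. We may assume that the target lies between $-1$ and the number of vertices. For (i) there is nothing to do. For (ii), discard isolated vertices and list the edges. For (iii), use the adjacency matrix.

For (iv), first apply Theorem~\ref{thm:upper}, which does not increase the number $n$ of vertices. Listing the forest and the feedback vertex set takes $\Oh(n\log n)=o(\ell^2)$ bits. By Lemma~\ref{lem:degree}, each of the $\Oh(\ell)$ feedback vertices has $\Oh(\ell)$ neighbors. Encode its sorted list of neighbors by the successive differences. These sum to at most $n$, so by concavity of the logarithm the list takes $\Oh(\ell\log(2+n/\ell))=o(\ell\log\ell)$ bits.
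\end{proof}

\section{A Subquadratic Number of Vertices}\label{sec:few}

The kernel of Section~\ref{sec:upper} may have about as many vertices as edges. We now save vertices by passing to a denser graph. It simulates a program that checks a solution in subquadratic time, and leaves the bulk of the checking to clauses of size two, which cost no vertices.

\begin{definition}
A \emph{verifier} consists of an array of bits, a set of clauses on two distinct bits each, and a nondeterministic RAM program that can read the array and some fixed data. It \emph{accepts} if the program has an accepting run on some array that satisfies the clauses. Its \emph{cost} $\tau$ is the length of the array plus the length of the data plus the time bound of the program. The program has constant size and uses words of $\Oh(\log\tau)$ bits.
\end{definition}

\begin{lemma}\label{lem:verifier}
A verifier of cost $\tau$ can be transformed in time $\tau^{\Oh(1)}$ into an instance of \IS on $\tau(\log\tau)^{\Oh(1)}$ vertices, which is a \yes-instance if and only if the verifier accepts.
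\end{lemma}

\begin{proof}
A nondeterministic RAM can be simulated by a nondeterministic multitape Turing machine with polylogarithmic overhead~\cite{GS}. A computation of such a machine can in turn be expressed by a 3-CNF formula with logarithmic overhead~\cite{Cook}. Let $\Phi$ be this formula, with the array bits among its variables. Take $G_\Phi$ with target $\kappa(\Phi)$. For each clause $\lambda_1\vee\lambda_2$ of the verifier, join the literal vertices $\neg\lambda_1$ and $\neg\lambda_2$. The claim follows from Observation~\ref{obs:formula}.
\end{proof}

\begin{proposition}[Guruswami, Umans and Vadhan~\cite{GUV}]\label{prop:guv}
Fix $\beta>0$. Given $n\ge K\ge2$, one can construct in time $n^{\Oh(1)}$ a bipartite graph with $n$ left vertices of degree at most $\Delta$ and at most $\Delta^2K^{1+\beta}$ right vertices, where $\Delta\ge2$ is polylogarithmic in $n$, such that the neighborhood $\Gamma(T)$ of every set $T$ of at most $K$ left vertices has size at least $\frac34\Delta|T|$.
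\end{proposition}

We call this a \emph{$K$-expander}, and add dummy left vertices if $n<K$. It has two useful properties.
\begin{enumerate}[(E1)]
\item Any $K$ left vertices can be matched to the right side, by Hall's theorem.
\item If $2|T|\le K$, then at most $2|T|$ left vertices have all their neighbors in $\Gamma(T)$. For nonempty $T$ this holds because any $2|T|$ left vertices have at least $\frac32\Delta|T|>|\Gamma(T)|$ neighbors, and for empty $T$ it is trivial.
\end{enumerate}

As in the batch codes of~\cite{IKOS}, property (E1) lets a verifier \emph{fetch} any $K$ records from a table of $n$ records of $w$ bits each, while the table itself is stored only in the clauses. Take a $K$-expander on the records. Put into the array a buffer of $w$ bits for each right vertex $j$, and a flag for each edge $ij$. Add clauses saying that if this flag is set, then buffer $j$ equals record $i$. The program reads record $i$ by finding one of its flags that is set. What it reads is always correct, and by (E1) any $K$ records can be available at once. Up to polylogarithmic factors, the cost is $n+wK^{1+\beta}$.

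\begin{theorem}\label{thm:few}
For every $\varepsilon>0$, \fvsIS and \fvsVC have deterministic kernels with $\Oh(\ell^{5/3+\varepsilon})$ vertices.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:upper} we may start from a reduced instance $(G,X,k)$ of \fvsIS with $|X|\le\ell$ and at most $4\ell^2$ edges. Let $b:=\lceil\ell^{1/3}\rceil$ and $\beta:=\varepsilon/3$. We construct in polynomial time a verifier for $\alpha(G)\ge k$ of cost
\begin{equation}\label{eq:cost}
(\ell^2/b+\ell b^2)\,\ell^{2\beta}(\log\ell)^{\Oh(1)} .
\end{equation}
Lemma~\ref{lem:verifier} then gives the kernel, with all vertices in the feedback vertex set.

\textbf{Cutting the forest into pieces.} Let $M$ be a maximum matching of $F=G-X$, let $U$ be the set of vertices of $F$ that it misses, and let $Y:=X\cup U$. As in~\cite[Lemma~1]{JB}, K\"onig's theorem and Rule~\ref{rule:nt} give $|M|+|U|=\alpha(F)\le|V(G)|/2$. So $|U|\le|X|$ and $|Y|\le2\ell$.

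Contract the edges of $M$ in $G-Y$ and root each tree of the resulting forest. The weight of a node is the sum of the degrees in $G$ of its two vertices. Repeatedly mark a lowest node whose remaining subtree has weight more than $b$, and discard that subtree. Then close the set of marked nodes under lowest common ancestors, which at most doubles it. There are $\Oh(\ell^2/b)$ marked nodes. Each component of unmarked nodes has weight at most $b$ and at most two marked neighbors. If it has two, then one is the nearest marked ancestor of the other. So only $\Oh(\ell^2/b)$ different sets of marked neighbors occur. Greedily merge components with the same set into groups of weight at most $2b$, so that at most one group per set has weight at most $b$.

Call the corresponding subgraphs of $G$ \emph{pieces}. Let $W$ be the set of vertices of $G$ in marked nodes. There are $\Oh(\ell^2/b)$ pieces. They partition $G-(Y\cup W)$, and no edge joins two of them. Each piece is a forest with a perfect matching, is incident with at most $2b$ edges, and has at most four neighbors in $W$.

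For a piece $P$ and $S\subseteq Y\cup W$, let $\conf_P(S):=\alpha(P)-\alpha(P-N(S))$. Let $A:=\sum_P\alpha(P)=|M|-|W|/2$. Then
\begin{equation}\label{eq:value}
\alpha(G)=\max_S\Bigl(|S|+A-\sum_P\conf_P(S)\Bigr),
\end{equation}
where $S$ ranges over the independent subsets of $Y\cup W$. Given $S$, call $P$ \emph{dirty} if $\conf_P(S)>0$. Since $\alpha(G)\ge|M|$ and $|S|\le|Y|+|W|/2$, an optimal $S$ has at most $2\ell$ dirty pieces.

Let $E_P$ be the family of sets $\{u,v\}\subseteq N(V(P))$, with $u=v$ allowed, for which $\conf_P(\{u,v\})>0$. By~\cite[Lemma~3]{JB}, if deleting the neighbors of an independent set lowers the independence number of a tree with a perfect matching, then so does deleting the neighbors of at most two of its vertices. Hence $P$ is dirty if and only if $S$ contains a member of $E_P$. Say that $u$ is \emph{clear of} $P$ if no $v\in S$ has $\{u,v\}\in E_P$.

\textbf{The verifier.} The array holds the characteristic vector of $S$, and clauses force $S$ to be independent. Clauses can also make a flag \emph{assert} that a vertex $u$ is clear of all pieces in a given family: for each relevant $v$ they forbid that the flag is set and $v\in S$. The fixed data consist of $k$, $A$, the expanders, and the adjacencies between $W$ and the pieces.

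The program guesses a set $\mathcal P$ of $\Oh(\ell b\log\ell)$ pieces and fetches them with their incident edges. It computes $\conf_P(S)$ for each of them, which takes linear time on a forest. It checks that at most $2\ell$ of them are dirty and that $|S|+A-\sum_{P\in\mathcal P}\conf_P(S)\ge k$. To certify that no other piece is dirty, it guesses $Z\subseteq S\cap Y$ with $|Z|\le4\ell/b$ and makes three tests.
\begin{enumerate}
\item For each $u\in W$ and each adjacent piece $P$, a flag asserts that $u$ is clear of $P$. The program checks that this flag is set whenever $u\in S$ and $P\notin\mathcal P$.

\item A table has a record for each $u\in Y$, which lists for every $v\in Y$ the number of pieces $P$ with $\{u,v\}\in E_P$. The program fetches the records of $Z$, and from them computes the number of pairs $(P,e)$ with $e\in E_P$ and $e\subseteq Z$. From another table it fetches $E_P$ for the dirty pieces in $\mathcal P$. It checks that these pieces account for all such pairs.

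\item The last test uses a deterministic form of a Bloom filter. Fix a binary tree with $h=\Oh(\log\ell)$ levels whose leaves are the pieces, and a $2b^2h$-expander on its nodes. A leaf counts as lying below itself. For each $u\in Y$ and each right vertex $j$, a flag $(u,j)$ asserts that $u$ is clear of every piece below a node adjacent to $j$. For each $u\in(S\cap Y)\setminus Z$, the program searches the tree from the root. It stops at a node if $(u,j)$ is set for some neighbor $j$ of that node. Otherwise it \emph{passes} the node and visits its children. It checks that all leaves it passes are in $\mathcal P$.
\end{enumerate}
The program rejects if the searches pass more than $8\ell bh$ nodes in total.

The three tables have the following dimensions, up to logarithmic factors.
\[
\begin{array}{l|ccc}
&\text{records}&\text{record length}&\text{records fetched}\\\hline
\text{pieces}&\ell^2/b&b&\ell b\\
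\text{counts}&\ell&\ell&\ell/b\\
\text{families }E_P&\ell^2/b&b^2&\ell
\end{array}
\]
Test~1 has $\Oh(\ell^2/b)$ flags, and test~3 has $\ell\,b^{2+2\beta}(\log\ell)^{\Oh(1)}$. This gives the cost~\eqref{eq:cost}.

\textbf{Correctness.} Suppose that the verifier accepts and that some piece $P\notin\mathcal P$ is dirty. Choose $\{u,v\}\in E_P$ inside $S$. Neither $u$ nor $v$ is clear of $P$. By test~1 neither is in $W$, and by test~3 neither is in $Y\setminus Z$. So both are in $Z$, which contradicts test~2. Thus all dirty pieces are in $\mathcal P$, and~\eqref{eq:value} gives $\alpha(G)\ge k$.

Conversely, let $\alpha(G)\ge k$ and take an optimal $S$. Let $d_u$ be the number of dirty pieces adjacent to $u$, so that $\sum_{u\in Y}d_u\le4\ell b$. Put $Z:=\{u\in S\cap Y:d_u>b^2\}$, which has size at most $4\ell/b$. Note that a vertex of $S$ is clear of every piece except the dirty pieces adjacent to it.

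For $u\in(S\cap Y)\setminus Z$, let $T_u$ be the set of tree nodes that have a dirty piece adjacent to $u$ below them. Then $|T_u|\le d_uh\le b^2h$. Set the flag $(u,j)$ for all $j\notin\Gamma(T_u)$. Its assertion is true, since no node adjacent to $j$ is in $T_u$. The search for $u$ passes only nodes whose neighbors all lie in $\Gamma(T_u)$, and by (E2) there are at most $2|T_u|$ of these. So at most $8\ell bh$ nodes are passed in total.

Let $\mathcal P$ consist of the dirty pieces and the passed leaves. Set the flags of test~1 for all $u\in S$ and $P\notin\mathcal P$, make the required records available, and leave all other flags unset. All clauses hold, and tests~1 and~3 succeed. Test~2 succeeds because every piece $P$ with a member of $E_P$ inside $Z$ is dirty. Hence the verifier accepts.
\end{proof}

\section{Conclusion}

Under Hypothesis~H, the smallest kernels for \fvsVC have $\Theta(\ell^2)$ edges and $\Theta(\ell^2\log\ell)$ bits. The question of Jansen and Bodlaender thus has a positive answer for a quadratic number of vertices, and a conditional negative answer for a linear number. If no feedback vertex set is supplied, the $2$-approximation of~\cite{BBF} provides one, at the cost of a factor four in the size bounds of Corollary~\ref{cor:upper}. We have not optimized the running time. Running the kernel of~\cite{JB} first gives time $\Oh(\sqrt n\,m+n^{5/3})+\ell^{\Oh(1)}$ on a graph with $n$ vertices and $m$ edges, at the cost of doubling $\ell$.

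\textbf{The number of vertices.} We have not determined the optimal number of vertices. Under Hypothesis~H it lies between $\ell\sqrt{\log\ell}$ and $\ell^{5/3+\varepsilon}$. For kernels with parameter $\Oh(\ell)$, we know that $\Oh(\ell^2)$ vertices suffice and that $\ell^{1+o(1)}$ do not. We also do not know whether Theorem~\ref{thm:lower} follows from $\mathrm{NP}\not\subseteq\mathrm{coNP/poly}$ alone.

\textbf{Other parameterizations.} Lemmas~\ref{lem:edge} and~\ref{lem:degree} use only that $G-X$ is bipartite. So the number of edges incident with a given odd cycle transversal of size $\ell$ can also be reduced to $2\ell^2$. It remains open whether the bipartite part can be reduced to $\Oh(\ell^2)$ edges as well.

\end{document}
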